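\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={\upshape(\roman*)},leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\WW}{\mathbb W}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BBB}{\mathcal B}
\newcommand{\CCC}{\mathcal C}
\newcommand{\DDD}{\mathcal D}
\newcommand{\EEE}{\mathcal E}
\newcommand{\OOO}{\mathcal O}
\newcommand{\PPP}{\mathcal P}
\newcommand{\RRR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

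\title{Equidistribution along arithmetic progressions for a Poincar\'e map of the horocycle flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonanno, Del Vigna and Isola introduced an infinite measure preserving Poincar\'e map $\PPP_h$ for the horocycle flow on the modular surface, and proved that its long periodic orbits are equidistributed. We show that an orbit of period $p$, listed in its dynamical order, remains equidistributed along every arithmetic progression of modulus up to $\exp(c(\log\log p)^2)$, hence beyond any power of $\log p$. We obtain corresponding results for arcs of periodic orbits, in optimal ranges of length, and for every non-periodic orbit. We also identify the normalising sequence $n/(4\log n)$ of the Birkhoff sums, and determine the non-periodic orbits which obey it in both directions of time. The main tool is a quantitative weak mixing estimate for $\PPP_h$.
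\end{abstract}

\maketitle

\section{Introduction}

The distribution of horocycles on the modular surface is by now well understood. P.~Sarnak proved that long closed horocycles are equidistributed in the unit tangent bundle (\cite{Sa}), and after work of D.~Hejhal this was extended by A.~Str\"ombergsson to arcs much longer than the square root of the total length (\cite{He,St04}). The horocycles which are not closed are equidistributed by a theorem of S.~G.~Dani and J.~Smillie (\cite{DS}), which was made effective in \cite{St13}. A finer question is whether equidistribution survives when an orbit is sampled along an arithmetic progression. For progressions of flow times this has been studied by representation theory (\cite{Ve,SU,FFT}).

A cross-section provides the flow with another clock, the number of returns. C.~Bonanno, A.~Del Vigna and S.~Isola constructed in \cite{BDI} a Poincar\'e map $\PPP_h:\WW\to\WW$ which preserves an infinite measure $\nu$. Its periodic orbits form a family $\OOO_R$, with periods $\per(R)\sim \frac{12}{\pi^2}R\log R$, and their equidistribution theorem \cite[Theorem 5.11]{BDI} states that
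\begin{equation}\label{bdi}
\lim_{R\to\infty}\frac{\#(\OOO_R\cap A)}{\#(\OOO_R\cap B)}=\frac{\nu(A)}{\nu(B)}
\end{equation}
(see Remark \ref{rem-sets} for the admissible sets). The proof uses an arithmetic description of $\OOO_R$ as a set, and so it does not see the times at which a point is visited.

The aim of this paper is to prove equidistribution jointly in the position and in the number of iterations. We show that for every regular set $A$, every $w\in\OOO_R$ and every residue class $a$ modulo $q$,
\begin{equation}\label{intro-main}
\#\left\{1\le j\le\per(R):\ j\equiv a\ (\mathrm{mod}\ q),\ \PPP_h^jw\in A\right\}
=\frac{3}{\pi^2}\,\frac Rq\,\nu(A)+O\left(R\,e^{-c(\log\log R)^2}\right),
\end{equation}
where $c>0$ is absolute and the implied constant depends only on $A$. The case $q=1$ gives \eqref{bdi}. Formula \eqref{intro-main} is part of our main result, Theorem \ref{main} in Section \ref{sec-per}. There we also show that the ratio limit holds on all arcs of $\OOO_R$ which visit $B$ many more than $\sqrt R$ times, and that no ratio is needed on arcs with many more than $R$ points. Both thresholds are optimal.

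The proof occupies Sections \ref{sec-ret} and \ref{sec-tw}. It consists in bounding the sums $\sum_j e^{2\pi ij\theta}f(\PPP_h^jw)$ for every $w$, uniformly in $\theta$ (Theorem \ref{twisted}). The known bounds for twisted horocycle integrals do not apply, because the phase is the number of returns, a cocycle over the flow which is neither continuous nor integrable.

In Section \ref{sec-np} we turn to the non-periodic orbits. Each of them is equidistributed along every progression in the ratio sense, and the normalisation $n/(4\log n)$ is governed by an explicit condition on a continued fraction expansion (Theorem \ref{nonper}). We also deduce that $\PPP_h$ is weakly mixing. We know of no earlier result on the distribution of the orbits of $\PPP_h$ along progressions. The closest works concern the Boca--Cobeli--Zaharescu map (\cite{CQ,ABB}), and in Section \ref{sec-rel} we explain which ideas are borrowed from them and from elsewhere.

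The necessary background is in Section \ref{sec-pre}, and two counting lemmas are proved in the appendices.

\section{Preliminaries on lattices and horocycles}\label{sec-pre}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. Let $G=PSL(2,\R)$. The unit tangent bundle of the modular surface is $X=PSL(2,\Z)\backslash G$, which we regard as the space of unimodular lattices $\Lambda=\Z^2g$ of row vectors. Let $\mu$ be its invariant probability measure, and let $\BBB_\eta\subset G$ be the open ball of radius $\eta$ about the identity for a left-invariant Riemannian metric. We set
\[
h_s=\begin{pmatrix}1&-s\\0&1\end{pmatrix},\qquad
d_\lambda=\begin{pmatrix}\lambda^{1/2}&0\\0&\lambda^{-1/2}\end{pmatrix},\qquad\text{so that}\quad h_sd_\lambda=d_\lambda h_{s/\lambda}.
\]

\subsection{The Poincar\'e map}
The section $\CCC\subset X$ of \cite{BDI} is the projection of the unit vectors based on the imaginary axis and pointing strictly to the right. Such a vector is coded by the point $\gamma$ at which its horocycle touches $\R$, the radius $r$ of the horocycle, and a symbol $\eps=-1,0,+1$ telling whether the base point is the lower, the only or the upper intersection of the horocycle with the axis. In this way we identify $\CCC$ with
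\[
\WW=\{(\gamma,r,\eps):\ r\ge\gamma>0,\ \eps=0\text{ if and only if }r=\gamma\}.
\]
The map $\PPP_h$ is the first return map of $\Lambda\mapsto\Lambda h_s$, $s>0$. It preserves $d\nu=r^{-2}d\gamma\,dr$.

We call \emph{edge} of $\Lambda$ a basis $v_1=(x_1,y_1)$, $v_2=(x_2,y_2)$ of determinant $1$ with $x_1,x_2>0$. Its coordinates are
\[
\gamma=\frac{x_1}{x_2},\qquad \kappa=2x_1x_2,\qquad \sigma=\frac12\left(\frac{y_1}{x_1}+\frac{y_2}{x_2}\right),
\]
and the slopes of $v_1$ and $v_2$ are $\sigma-1/\kappa$ and $\sigma+1/\kappa$. The matrix with rows $v_1,v_2$ sends $i$ to the imaginary axis if and only if $v_1\perp v_2$, and its horocycle touches $\R$ at $\gamma$ and has radius $1/(2x_2^2)=\gamma/\kappa$. Hence $\CCC$ is the set of lattices with an orthogonal edge, which is then unique, and $d\nu=d\kappa\,d\gamma/\gamma$ on each of the sheets $\eps=\pm1$.

Put $\Lambda(s+i\lambda)=\Lambda h_sd_\lambda$. An edge $(\gamma,\kappa,\sigma)$ of $\Lambda$ becomes the edge $(\gamma,\lambda\kappa,(\sigma-s)/\lambda)$ of $\Lambda(s+i\lambda)$. The latter is orthogonal exactly when $s+i\lambda$ lies on the \emph{half circle of the edge},
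\[
(s-\sigma)^2+\lambda^2=\kappa^{-2}.
\]
These half circles are the non-vertical sides of an isometric copy of the Farey tessellation, and the returns of $\Lambda$ to $\CCC$ are their intersections with the line $\lambda=1$. Thus each edge with $\kappa<1$ gives two transversal returns, at the times $\sigma\pm\sqrt{\kappa^{-2}-1}$, and each edge with $\kappa=1$ gives one tangential return. In both cases the slope of each vector of the edge is within distance $1$ of one of its return times.

The group $SL(2,\Z)$ has covolume $1$ for the Haar measure $\frac{6}{\pi^2}dx_1dx_2d\sigma$, and $dx_1dx_2=d\kappa\,d\gamma/(4\gamma)$. By unfolding, for all measurable $\Phi\ge0$,
\begin{equation}\label{unfold}
\int_X\sum_{\text{edges of }\Lambda}\Phi(\gamma,\kappa,\sigma)\,d\mu(\Lambda)=c_0\int\Phi\,\frac{d\gamma}{\gamma}\,d\kappa\,d\sigma,\qquad c_0:=\frac{3}{2\pi^2}.
\end{equation}

\subsection{Equidistribution of the flow}
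Let $\hgt(\Lambda)=\max_{v\in\Lambda\setminus\{0\}}|v|^{-2}$. This is the imaginary part of the base point of $\Lambda$ in the standard fundamental domain, so $\hgt\ge\sqrt3/2$ and $\mu(\hgt>Y)\ll1/Y$. Define
\[
\rho(\Lambda,H)=\frac{H}{\hgt(\Lambda d_H)}=\min_{(x,y)\in\Lambda\setminus\{0\}}\left(H^2x^2+y^2\right).
\]
Then
\begin{equation}\label{rho}
\rho(\Lambda,H)\le2H,\qquad \mu\left(\rho(\cdot,H)<H^{1/2}\right)\ll H^{-1/2}.
\end{equation}
We use the following weak form of \cite[Theorem 1]{St13}. The parameter denoted there by $r$ is comparable with $\rho$. The direction of time is immaterial, since $\rho(\Lambda h_H,H)\asymp\rho(\Lambda,H)$.

\begin{thm}[\cite{St13}]\label{strom}
Let $\Gamma'$ have finite index in $PSL(2,\Z)$, and let $\mu'$ be the invariant probability measure on $X'=\Gamma'\backslash G$. There exists $b\in(0,1)$ such that for all $\xi\in X'$, $H\ge10$ and $\phi\in C^4(X')$,
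\[
\left|\frac1H\int_0^H\phi(\xi h_s)\,ds-\int\phi\,d\mu'\right|\ll\|\phi\|_{C^4}\,\rho(\Lambda,H)^{-b}.
\]
Here $\Lambda$ is the projection of $\xi$ to $X$, and $\|\phi\|_{C^4}$ is the supremum of the left-invariant derivatives of order at most $4$.
\end{thm}

We need only $X$ and one double cover, and we fix a value of $b$ valid for both.

\subsection{Birkhoff sums}

\begin{defn}
A set $A\subset\WW$ is \emph{regular} if it is relatively compact in the surface $\CCC$ and its boundary is contained in finitely many curves of finite length. A \emph{step function} is a finite linear combination of indicator functions of regular sets.
\end{defn}

Fix a step function $f$. Implied constants may depend on $f$, but never on $\Lambda$ or $\theta$. Let $0<s_1<s_2<\dots$ be the positive return times of $\Lambda\in X$, and let $N(\Lambda,T)$ be the number of those in $(0,T]$. For $\theta\in\R$ we set
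\[
S^\theta_T(\Lambda)=\sum_{j=1}^{N(\Lambda,T)}e(j\theta)f(\Lambda h_{s_j}),\qquad F^\theta_T=\frac1TS^\theta_T,\qquad \delta_\theta(T)=\|F_T^\theta\|_{L^1(\mu)},
\]
and we often omit $\theta$. If $\Lambda=w\in\WW$ then $\Lambda h_{s_j}=\PPP_h^jw$. Since $N(\cdot,1)$ is bounded on compact sets and $f$ has compact support, $|S_T|\ll T+1$.

The operators $U_s\Phi(\Lambda)=e(\theta N(\Lambda,s))\Phi(\Lambda h_s)$, $s\ge0$, extend to a strongly continuous unitary group on $L^2(\mu)$, and $S_{s+T}=S_s+U_sS_T$ at every point. Integrating this identity over $s\in[0,H]$ we find, for $T,H\ge1$ and at every point,
\begin{equation}\label{avg}
F_H=\AAA_HF_T+O(T/H),\qquad\text{where }\ \AAA_H=\frac1H\int_0^HU_s\,ds.
\end{equation}
In particular
\begin{equation}\label{subadd}
\delta(H)\le\delta(T)+O(T/H).
\end{equation}

\section{Returns and tangencies}\label{sec-ret}

We first compare the number of returns with the flow time. The following lemma extends \cite[Proposition 5.10]{BDI} from closed horocycles to all orbit segments, and it is proved in Appendix \ref{app-clock}.

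\begin{lem}\label{clock}
For all $\Lambda\in X$ and $H\ge10$,
\[
N(\Lambda,H)=\frac6{\pi^2}H\log H+O\left(\frac{H^2}{\rho(\Lambda,H)}\right).
\]
\end{lem}

Next we locate the discontinuities of $S_T$. Let $\RRR=\{\Z^2d_\lambda k:\lambda\ge1,\ k\in SO(2)\}$ be the set of rectangular lattices. It is a properly embedded surface in $X$, and $\RRR\setminus\CCC$ consists of the rectangular lattices parallel to the axes. Let $\EEE$ be the union of $\RRR\setminus\CCC$, the set $\{\eps=0\}$, and the boundaries of the regular sets defining $f$. The first two sets form the four rays on which $k$ is a rotation by a multiple of $\pi/4$. On $\RRR\setminus\EEE$ the flow is transversal and $f$ is locally constant. Therefore
\begin{equation}\label{const}
(\Lambda,T)\mapsto S_T(\Lambda)\ \text{ is locally constant wherever }\ \Lambda,\Lambda h_T\notin\RRR\ \text{ and }\ \Lambda h_{[0,T]}\cap\EEE=\emptyset.
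\end{equation}

\begin{lem}\label{stable}
We have $\mu(\RRR\BBB_\eta)\ll\eta^{1/2}$. For $T\ge1$, the set of $\Lambda$ such that $S_T$ is not constant on $\Lambda\BBB_\eta$ has measure $O(T^2\eta^{1/2})$.
\end{lem}

\begin{proof}
Let $\DDD=\RRR\cup\EEE h_{[-1,0]}$ and $\eta\le1/2$. The part of $\DDD$ coming from $\lambda\le1/\eta$ is covered by $O(\eta^{-2}\log(1/\eta))$ balls of radius $\eta$, and on the remaining part $\hgt\gg1/\eta$. Hence $\mu(\DDD\BBB_\eta)\ll\eta\log(1/\eta)$, and so $\mu(\DDD\BBB_\eta)\ll\eta^{1/2}$ for all $\eta>0$.

If $S_T$ is not constant on the connected set $\Lambda\BBB_\eta$, then by \eqref{const} there are $g\in\BBB_\eta$ and $j\in\{0,1,\dots,\lfloor T\rfloor,T\}$ with $\Lambda gh_j\in\DDD$. Since $h_{-j}\BBB_\eta h_j\subset\BBB_{CT^2\eta}$, we get $\Lambda h_j\in\DDD\BBB_{CT^2\eta}$. For each $j$ this event has measure $O(T\eta^{1/2})$.
\end{proof}

In the geodesic direction we need much more precise information, which comes from the edges that are almost tangent to the orbit. For $0<t\le1/10$ let $M(s)$ be the number of edges of $\Lambda$ with
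\[
1-t<\kappa\le1,\qquad 0<\sigma\le s.
\]
This function of $\Lambda$ is not integrable, so we also consider the number $M^Z(s)$ of these edges with $1/Z\le\gamma\le Z$. The next lemma is proved in Appendix \ref{app-pairs}. It is essential that the leading constant in its last inequality is $1$.

\begin{lem}\label{moments}
Let $s\ge1$, $Z\ge10$ and $\bar M=2c_0\,st\log Z$. Then $\int M^Z(s)\,d\mu=\bar M$, $\ \mu(M(s)\ne M^Z(s))\ll s/Z$, and
\[
\int M^Z(s)\left(M^Z(s)-1\right)d\mu\le\bar M^2\left(1+O\Big(t+\frac1{\log Z}\Big)\right)+O(st^2Z).
\]
\end{lem}

\begin{lem}\label{push}
Let $\lambda=1/(1-t)$ and $s\ge1$. Then:
\begin{enumerate}
\item $N(\Lambda,s)-N(\Lambda d_\lambda,s/\lambda)=2M(s)$ outside a set of measure $O(\sqrt t)$;
\item $S_s(\Lambda)=S_{s/\lambda}(\Lambda d_\lambda)$ outside a set of measure $O(\sqrt t+st\log(1/t))$.
\end{enumerate}
\end{lem}

\begin{proof}
Discard the null set of lattices with a non-zero vertical vector or an edge with $\kappa\in\{1,1-t\}$. By Lemma \ref{stable}, outside a set of measure $O(\sqrt t)$ no half circle meets the vertical sides of the rectangle $[0,s]\times[1,\lambda]$. The two terms on the left of (i) count the intersections of the half circles with the lower and the upper side. A half circle whose highest point $\sigma+i/\kappa$ is in the rectangle meets the lower side twice and misses the upper one. For any other half circle, each arc in the rectangle joins these two sides. This proves (i).

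By \eqref{const}, the function $\tau\mapsto S_{s/\tau}(\Lambda d_\tau)$ is then constant on $[1,\lambda]$, unless $\Lambda(z)\in\EEE$ for some $z$ in the rectangle. The case $\Lambda(z)\in\RRR\setminus\CCC$ has been discarded. The case $\eps=0$ means $M(s)\ge1$, which has measure $O(st\log(1/t))$ by Lemma \ref{moments} with $Z=1/t$. In the last case $\Lambda$ has an edge with $\sigma\in[-C,s+C]$ and with $(\gamma,\kappa)$ within $O(t)$ of finitely many fixed curves of finite length, in a compact part of $(0,\infty)^2$. By \eqref{unfold} this has measure $O(st)$.
\end{proof}

\begin{lem}\label{phase}
Let $H$ be large, $L=\lfloor(\log H)^{1/16}\rfloor$, $J=L^3$ and $t=(L^4H\log H)^{-1}$. If $\|2\theta\|\ge\exp(-\sqrt{\log H})$, there exists $u\ge1$ with $Ju\le H\exp(2\sqrt{\log H})$ such that
\[
\max_{1\le i\le J}\left|1-e(2\theta M(iu))\right|\ge1
\]
outside a set of measure $O(1/L)$.
\end{lem}

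\begin{proof}
Put $\beta=\|2\theta\|$, $u=L^2H/\beta$, $s=Ju$ and $Z=s\log s$. Then $s$ satisfies the stated bound, $\log Z\asymp\log H$, and in Lemma \ref{moments} we have
\[
\bar M\asymp L/\beta,\qquad st^2Z\asymp\bar M^2/\log H.
\]
Outside a set of measure $O(1/\log H)$ we have $M(s)=M^Z(s)$, and hence $M(iu)=M^Z(iu)$ for all $i\le J$. The variance of $M^Z(s)$ is $O(\bar M+\bar M^2/\log H)$. By Chebyshev's inequality, $M^Z(s)\ge\bar M/2\ge1/\beta$ outside a set of measure $O(1/L)$.

Each increment $\Delta_i=M^Z(iu)-M^Z((i-1)u)$ is distributed as $M^Z(u)$. Since $J\le\log H$, Lemma \ref{moments} gives
\[
\int\Delta_i(\Delta_i-1)\,d\mu\ll\frac{\bar M^2}{J^2}+\frac{\bar M^2}{J\log H}\ll\frac{L^2}{\beta^2J^2}.
\]
If $\Delta_i>1/(2\beta)$ then $\Delta_i\ge2$, so that $\Delta_i(\Delta_i-1)\ge1/(8\beta^2)$. The set where this happens for some $i\le J$ has therefore measure $O(L^2/J)=O(1/L)$.

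Outside these three sets the sequence $\beta M(iu)$ goes from $0$ to at least $1$ by steps of at most $1/2$. One of its terms lies in $[1/4,3/4]$, and this proves the lemma.
\end{proof}

\section{Twisted Birkhoff sums}\label{sec-tw}

We begin by reducing pointwise estimates to estimates in the mean. At the same time we treat the frequencies $0$ and $1/2$, which the tangencies cannot detect.

\begin{lem}\label{transfer}
Let $\Lambda\in X$, $H\ge10$ and $\rho=\rho(\Lambda,H)$. Then:
\begin{enumerate}
\item $|F_H^\theta(\Lambda)|\le\delta_\theta(T)+O(T^{-1}+T^{24}\rho^{-b})$ for all $\theta$ and all $T\ge1$;
\item $F^0_H(\Lambda)=c_0\,\nu(f)+O(\rho^{-b/9})$;
\item $\delta_{1/2}(H)\ll H^{-b/18}$, and if $\nu(f)=0$ also $\delta_0(H)\ll H^{-b/18}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the pointwise estimates we may assume $\rho\ge1$. Let $\Phi$ be a bounded real Borel function on $X'$, constant on $\xi\BBB_{2\eta}$ for all $\xi$ outside a set of measure $\omega$, where $\eta\le1$. Take the infimum and the supremum of $\Phi$ over $\eta$-balls, and convolve them with a smooth probability density supported in $\BBB_\eta$. We obtain $\phi^-\le\Phi\le\phi^+$ with $\|\phi^\pm\|_{C^4}\ll\eta^{-4}$ and $\int(\phi^+-\phi^-)\,d\mu'\ll\omega$. By Theorem \ref{strom}, for every $\xi$ above $\Lambda$,
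\begin{equation}\label{sandwich}
\frac1H\int_0^H\Phi(\xi h_s)\,ds=\int\Phi\,d\mu'+O(\omega+\eta^{-4}\rho^{-b}).
\end{equation}
The same follows for complex $\Phi$. We combine \eqref{sandwich} with \eqref{avg} and Lemma \ref{stable}. The choice $\Phi=|F_T^\theta|$, $\eta=T^{-6}$ gives (i). The choice $\Phi=S_1^0$, $\eta=\rho^{-2b/9}$ gives (ii), because $\int S_1^0\,d\mu=c_0\nu(f)$ by \eqref{unfold}.

For $\theta=1/2$, colour the triangles of the Farey tessellation with $\pm1$ so that adjacent triangles have opposite colours. This is possible because the dual graph is a tree. The subgroup $\Gamma'$ of $PSL(2,\Z)$ preserving the colours has index two, since $z\mapsto z+1$ exchanges them. The colour of the base point is a function $\psi$ on $X'=\Gamma'\backslash G$ which is odd under the deck involution and locally constant off the preimage of $\RRR$. Almost every orbit meets $\RRR$ only in transversal returns to $\CCC$, so $\psi(\xi h_s)=(-1)^{N(\Lambda,s)}\psi(\xi)$ for almost all $(\xi,s)$. Hence
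\[
\psi(\xi)\,\AAA_HS_1^{1/2}(\Lambda)=\frac1H\int_0^H(\psi S_1^{1/2})(\xi h_s)\,ds
\]
almost everywhere. As $\psi S_1^{1/2}$ has mean zero, \eqref{sandwich} gives $F_H^{1/2}=O(\rho^{-b/9})$ almost everywhere. Integrating this bound and (ii) by means of \eqref{rho} we get (iii).
\end{proof}

The following proposition is the main step. A large twisted average would be almost invariant both under $U_s$ and under a short geodesic push, and by Lemmas \ref{push} and \ref{phase} these two properties are incompatible.

\begin{prop}\label{contract}
There exists an absolute constant $D>1$ such that, if $T$ is large enough in terms of $f$ and $\|2\theta\|\ge\exp(-\sqrt{\log T})$, then
\[
\delta_\theta(T^D)+T^{-D}\le(\log T)^{-1/17}\left(\delta_\theta(T)+T^{-1}\right).
\]
\end{prop}

\begin{proof}
Put $\bar\delta=\delta(T)+T^{-1}$, $D_0=50/b$ and $T_1=T^{D_0}$. By Lemma \ref{transfer}-(i) and \eqref{rho}, for each $H\ge T_1$ we have $|F_H|\ll\bar\delta$ outside a set of measure $O(T^{-2})$. Since $F_H$ is bounded,
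\begin{equation}\label{flat}
\|F_H\|_2\ll\bar\delta,\qquad \int_\Omega|F_H|\,d\mu\ll\bar\delta\,\mu(\Omega)+T^{-2}\quad\text{for all measurable }\Omega\subset X.
\end{equation}

We first choose a scale $H$ at which $F_H$ is almost invariant under $U_s$. Let $K=\exp(2\sqrt{(D_0+3)\log T})$, and consider the numbers $H_j=T^{D_0+2}K^{3j}$, $j\ge0$, not exceeding $T^{D_0+3}$. There are $\gg\sqrt{\log T}$ of them, and the sets
\[
\{\xi\in\R:\ K^{-2}<H_j|\xi|\le K\}
\]
are disjoint. The spectral measure of $F_{T_1}$ for the group $U_s$ has total mass $O(\bar\delta^2)$. So for some $H=H_j$ the corresponding set has mass $O(\bar\delta^2/\sqrt{\log T})$. The spectral multiplier of $(U_s-I)\AAA_H$ has modulus at most $\min\{2,\,s|\xi|,\,4/(H|\xi|)\}$, and for $0\le s\le KH$ this is at most $4/K$ outside that set. Let $L,J,t,u$ be given by Lemma \ref{phase} for this $H$, so that $L^4\asymp(\log T)^{1/4}$ and $Ju\le KH$. Since $F_H=\AAA_HF_{T_1}+O(T^{-2})$ and $T^{-2}\ll\bar\delta L^{-4}$, we obtain
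\begin{equation}\label{inv-h}
\|U_sF_H-F_H\|_1\le\|U_sF_H-F_H\|_2\ll\bar\delta L^{-4}\qquad(0\le s\le KH).
\end{equation}

Next let $\lambda=1/(1-t)$ and $W\Phi(\Lambda)=\Phi(\Lambda d_\lambda)$. Since $H-H/\lambda\le1$, Lemma \ref{push}-(ii) shows that $WF_H-F_H=O(1/H)$ outside a set $\Omega$ of measure $O(L^{-4})$. Applying \eqref{flat} to $\Omega$ and to $\Omega d_\lambda$ we get
\begin{equation}\label{inv-g}
\|WF_H-F_H\|_1\ll\bar\delta L^{-4}.
\end{equation}

Now let $1\le s\le KH$. By Lemma \ref{push}-(i) and the relation $h_sd_\lambda=d_\lambda h_{s/\lambda}$,
\[
U_sWF_H=e(2\theta M(s))\,WU_{s/\lambda}F_H
\]
outside a set of measure $O(\sqrt t)=O(T^{-2})$. The operators $U_s$ and $W$ are isometries of $L^1(\mu)$. By \eqref{inv-h} and \eqref{inv-g}, both $U_sWF_H$ and $WU_{s/\lambda}F_H$ are thus within $O(\bar\delta L^{-4})$ of $F_H$, and so
\[
\int_X\left|1-e(2\theta M(s))\right||F_H|\,d\mu\ll\bar\delta L^{-4}.
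\]
We sum this over $s=u,2u,\dots,Ju$, and use \eqref{flat} on the exceptional set of Lemma \ref{phase}. The result is
\[
\delta(H)\ll J\bar\delta L^{-4}+\bar\delta L^{-1}+T^{-2}\ll\bar\delta\,(\log T)^{-1/16}.
\]
With $D=D_0+5$, \eqref{subadd} gives $\delta(T^D)\le\delta(H)+O(T^{-2})$, and the statement follows for large $T$.
\end{proof}

\begin{thm}\label{twisted}
There exists an absolute constant $c>0$ such that the following holds with
\[
E(x):=\exp\left(-c(\log\log x)^2\right).
\]
Let $f$ be a step function, and let $\Lambda\in X$ and $H>0$ satisfy $\rho=\rho(\Lambda,H)\ge3$.
\begin{enumerate}
\item If $\|\theta\|\ge\exp(-(\log\rho)^{1/5})$ then $|S^\theta_H(\Lambda)|\ll HE(\rho)$. If $\nu(f)=0$ this holds for all $\theta\in\R$.
\item For all integers $q\ge1$ and $a$,
\[
\sum_{\substack{1\le j\le N(\Lambda,H)\\ j\equiv a\ (\mathrm{mod}\ q)}}f(\Lambda h_{s_j})=\frac{c_0H}{q}\,\nu(f)+O(HE(\rho)).
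\]
\end{enumerate}
The implied constants depend only on $f$.
\end{thm}

\begin{proof}
We may assume that $\rho$ is large. Put $T=\rho^{b/25}$. By Lemma \ref{transfer}-(i), to prove (i) it is enough to show $\delta_\theta(T)\ll E(\rho)$. Let $T_0=\exp(\sqrt{\log T})$ and $\beta_0=\exp(-(\log T)^{1/4})$.

Suppose that $\|2\theta\|\ge\beta_0$. Let $k$ be the largest integer with $T_0^{D^k}\le T^{1/2}$, so that $k\sim\log\log T/(2\log D)$. Proposition \ref{contract} applies at each of the scales $T_0^{D^i}$, $0\le i<k$, and each time it gains a factor at most $(\log T)^{-1/34}$. By \eqref{subadd},
\[
\delta_\theta(T)\ll(\log T)^{-k/34}+T^{-1/2}\ll E(\rho)
\]
if $c$ is small enough in terms of $D$.

Otherwise $\|\theta-\theta_0\|<\beta_0$ for some $\theta_0\in\{0,1/2\}$, and by hypothesis $\nu(f)=0$ if $\theta_0=0$. Let $T_2=\beta_0^{-1/2}$. By Lemma \ref{clock} and \eqref{rho}, $N(\cdot,T_2)\ll T_2^{3/2}$ outside a set of measure $O(T_2^{-1/2})$. Where this bound holds, $|F_{T_2}^\theta-F_{T_2}^{\theta_0}|\ll\beta_0T_2^{3/2}=T_2^{-1/2}$. Lemma \ref{transfer}-(iii) and \eqref{subadd} now give $\delta_\theta(T)\ll T_2^{-b/18}+T_2/T\ll E(\rho)$. This proves (i).

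The sum in (ii) equals $q^{-1}\sum_{l=0}^{q-1}e(-al/q)S_H^{l/q}(\Lambda)$. The term $l=0$ gives the main term by Lemma \ref{transfer}-(ii). At most $2q\exp(-(\log\rho)^{1/5})$ non-zero values of $l$ violate the condition in (i), and for these we use $|S_H|\ll H$. To all the others we apply (i).
\end{proof}

\section{Distribution of periodic orbits along arithmetic progressions}\label{sec-per}

By \cite[Theorem 5.8]{BDI} a point $(\gamma,r,\eps)$ is periodic if and only if $\gamma\in\Q$. Apart from one fixed point, the periodic orbits are the orbits $\OOO_R$ of the points $w_R=(1,R,-1)$, $R>1$, and $\OOO_R$ consists of the $\per(R)$ returns of the closed horocycle of length $2R$. For $w\in\WW$ we write
\[
V_n(w,A;q,a)=\#\{1\le j\le n:\ j\equiv a\ (\mathrm{mod}\ q),\ \PPP_h^jw\in A\},\qquad V_n(w,A)=V_n(w,A;1,0).
\]
We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $A,B$ be regular sets with $\nu(B)>0$, and let $E$ be as in Theorem \ref{twisted}. The following hold uniformly in $R\ge3$, $w\in\OOO_R$, $1\le n\le\per(R)$, $q\ge1$ and $a\in\Z$.
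\begin{enumerate}
\item Over a full period,
\[
V_{\per(R)}(w,A;q,a)=\frac3{\pi^2}\,\frac Rq\,\nu(A)+O(R\,E(R)).
\]
\item If $k=V_n(w,B)/\sqrt R$ is large enough in terms of $B$, then
\[
\frac{V_n(w,A;q,a)}{V_n(w,B)}=\frac1q\,\frac{\nu(A)}{\nu(B)}+O(E(k)).
\]
\item If $n/R\to\infty$ and $q\le E(R)^{-1/2}$, then
\[
\frac{4q\log n}{n}\,V_n(w,A;q,a)\longrightarrow\nu(A).
\]
\item For every step function $f$ with $\nu(f)=0$,
\[
\sup_{\theta\in\R}\Bigg|\sum_{j=1}^{\per(R)}e(j\theta)f(\PPP_h^jw)\Bigg|\ll R\,E(R).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The orthogonal edge of $w_R$ has $x_1=x_2=(2R)^{-1/2}$. Hence for every $w\in\OOO_R$ the first coordinates of the lattice vectors form the group $(2R)^{-1/2}\Z$, and the vertical vectors are the multiples of $(0,\sqrt{2R})$. It follows that
\begin{equation}\label{rho-per}
\rho(w,H)\ge\frac{H^2}{2R}\qquad(0<H\le2R).
\end{equation}
Taking $H=2R$ in Theorem \ref{twisted} we obtain (i) and (iv).

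Now let $H\le2R$ be the $n$-th return time of $w$. Since $V_n(w,B)\ll H+1$, in (ii) we have $\rho(w,H)\gg k^2$, and so $\rho(w,H)\ge k$ for large $k$. Then (ii) follows by applying Theorem \ref{twisted}-(ii) to the numerator and to the denominator.

In (iii) necessarily $R\to\infty$. By Lemma \ref{clock} and \eqref{rho-per} we have $N(w,10)\ll R$, so eventually $H\ge10$, and then $n=\frac6{\pi^2}H\log H+O(R)$. Therefore $c_0H\sim n/(4\log n)$, and eventually $\rho(w,H)\ge R^{1/2}$. Since $qE(R^{1/2})\to0$, Theorem \ref{twisted}-(ii) concludes the proof.
\end{proof}

\begin{rem}\label{rem-sets}
The limit \eqref{bdi} is stated in \cite{BDI} for all measurable sets of finite positive measure. Some restriction is needed, because all periodic points lie in the null set $\{\gamma\in\Q\}$. The rectangles and trapezoids for which it is proved there are regular. By approximation from inside and outside, our limits extend to relatively compact sets with boundary of measure zero. For $q=1$ and a full period, the count in \cite{BDI} has the smaller remainder $O(\sqrt R\log R)$. We do not claim that the rate $E(R)$ is optimal for any $q$.
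\end{rem}

\begin{rem}
Both thresholds in Theorem \ref{main} are optimal, already for $q=1$. Concerning (ii), follow $w_R$ for a flow time $C\sqrt R$, with $C$ large and fixed. By Lemma \ref{transfer}-(ii) and \eqref{rho-per} this arc visits $B$ at least a constant times $C\sqrt R$ times. The first vector of the orthogonal edge of $w_R$ has slope in $[-1,0)$, so along the arc it has length $O(C)$ and first coordinate $(2R)^{-1/2}$. At each visit to $B$ it is a combination of the orthogonal basis with integer coefficients $O(C)$. This forces $\gamma$ to be within $o(1)$ of a fixed finite set of rationals. Hence some regular set $A\subset B$ of positive measure is not visited at all when $R$ is large.

Concerning (iii), the orbit of $w_R$ begins with the points $(1/j,R/j^2,-1)$, $1\le j<R$ (see \cite[Appendix C]{BDI}), and only $O(1)$ of them lie in $A$. Adding them to the arc formed by the next $\lceil CR\rceil$ points multiplies its length by $1+1/C+o(1)$, and changes the count by $O(1)$. So, if $\nu(A)>0$, the condition $n/R\to\infty$ cannot be replaced by $n\ge CR$ for any $C$.
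\end{rem}

\begin{exam}
The visits to $A$ have density of order $1/\log R$ in the orbit, so sieving them requires large moduli. For instance, detect square-free $j$ by M\"obius inversion over the divisors $d^2$ of $j$. We use (i) for $d\le E(R)^{-1/2}$, and the trivial bound $\per(R)/d^2$ for larger $d$. This gives
\[
\#\{1\le j\le\per(R):\ j\text{ square-free},\ \PPP_h^jw\in A\}=\frac{18}{\pi^4}\,R\,\nu(A)+O\left(R\,E(R)^{1/3}\right).
\]
\end{exam}

\section{Non-periodic orbits}\label{sec-np}

Let $w=(\gamma,r,\eps)$ with $\gamma=[a_0;a_1,a_2,\dots]$ irrational, and let $P_k/Q_k$ be the convergents of $\gamma$.

\begin{thm}\label{nonper}
Let $A,B$ be regular sets of positive measure.
\begin{enumerate}
\item For all $q\ge1$ and $a\in\Z$, we have $V_n(w,A;q,a)/V_n(w,B)\to\nu(A)/(q\,\nu(B))$ as $n\to\infty$.
\item The relation
\begin{equation}\label{generic}
\#\{1\le j\le n:\ \PPP_h^{\pm j}w\in A\}\sim\frac{n}{4\log n}\,\nu(A)
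\end{equation}
holds for both signs if and only if $a_{k+1}=o(\log Q_k)$. In this case $V_n(w,A;q,a)\sim n\,\nu(A)/(4q\log n)$, uniformly in $a$ and in $q\le E(n)^{-1/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Here implied constants may depend on $w$. If $v_1,v_2$ is the orthogonal edge of $w$, then
\begin{equation}\label{vec}
Qv_1-Pv_2=\big(x_2(Q\gamma-P),\ y_2(Q\gamma-P)-Q/x_2\big).
\end{equation}
Hence $\rho(w,H)\asymp\min_{(P,Q)\ne(0,0)}(H^2(Q\gamma-P)^2+Q^2)$ for $H\ge1$. This tends to infinity with $H$, so (i) follows from Theorem \ref{twisted}-(ii).

The terms of the minimum with $Q=0$ or $|Q|\ge\sqrt H$ are at least $H$. Those with $Q_k\le|Q|<Q_{k+1}$ are at least $2HQ_k|Q_k\gamma-P_k|\ge2H/(a_{k+1}+2)$. So if $a_{k+1}=o(\log Q_k)$ then $H/\rho(w,H)=o(\log H)$. By Lemma \ref{clock} the $n$-th return time $H$ satisfies $c_0H\sim n/(4\log n)$, and eventually $\rho(w,H)\ge n^{1/2}$. The statements about positive iterates now follow from Theorem \ref{twisted}-(ii). For negative iterates we use the reflection $(x,y)\mapsto(x,-y)$, which reverses the flow and preserves $\CCC$, $\nu$, $\rho$ and the class of regular sets.

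Conversely, assume \eqref{generic}. The number of visits to $A$ up to the flow time $H$ is asymptotic to $c_0H\nu(A)$, so $N(w,H)\sim4c_0H\log H$, and likewise for negative times. Thus the number of returns in $[s-1,s+1]$ is $o(|s|\log|s|)$ as $|s|\to\infty$. By \eqref{vec}, for large $k$ one of the primitive vectors $\pm(Q_kv_1-P_kv_2)$ has first coordinate $x\asymp1/Q_{k+1}$ and slope $s$ with $|s|\asymp Q_kQ_{k+1}$. It is the first vector of at least $\lfloor1/(2x^2)\rfloor$ edges with $\kappa\le1$, and each of them gives a return in $[s-1,s+1]$. Therefore $Q_{k+1}/Q_k=o(\log Q_{k+1})$. This implies $\log Q_{k+1}\sim\log Q_k$, and then $a_{k+1}=o(\log Q_k)$.
\end{proof}

The condition in (ii) holds for all badly approximable numbers. It fails for almost every $\gamma$, as one expects from Aaronson's theorem \cite[Theorem 2.4.2]{Aa}. We end this section by showing that $\PPP_h$, which is ergodic because the flow is, is weakly mixing in the sense of \cite[\S2.7]{Aa}.

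\begin{prop}
If $\theta\notin\Z$ and $\psi\in L^\infty(\nu)$ satisfies $\psi\circ\PPP_h=e(-\theta)\psi$, then $\psi=0$.
\end{prop}

\begin{proof}
Let $B$ be regular, and write $S_T^\theta[g]$ for the sum formed with a function $g$. Almost everywhere the non-zero terms of $S_T^\theta[\psi\chi_B]$ are all equal. By \eqref{unfold}, for every step function $f$,
\[
c_0\int_B|\psi|\,d\nu=\frac1T\left\|S_T^\theta[\psi\chi_B]\right\|_1\le\frac1T\left\|S_T^\theta[f]\right\|_1+c_0\|\psi\chi_B-f\|_{L^1(\nu)}.
\]
The first term on the right tends to zero by Theorem \ref{twisted} and \eqref{rho}. Since step functions are dense in $L^1(\nu)$, $\psi$ vanishes almost everywhere on every regular set.
\end{proof}

\section{Relations with \cite{CQ} and \cite{ABB}}\label{sec-rel}

J.~Athreya and Y.~Cheung showed that the Boca--Cobeli--Zaharescu map is a Poincar\'e map of the same flow, with a finite invariant measure, and that its periodic orbits are equidistributed (\cite{AC}). Y.~Cheung and A.~Quas proved that it is weakly mixing (\cite{CQ}, see \cite{Ar} for lattice surfaces), and A.~Artiles, A.~Best and M.~Bordignon have recently proved that it is mixing (\cite{ABB}).

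From \cite{CQ} we have taken the idea of comparing the number of returns before and after a short geodesic push, and of studying the difference by a second moment. A sharp variance bound for this difference is also used in \cite{ABB}. The use of the geodesic flow to prove mixing properties of horocycle flows goes back to B.~Marcus (\cite{Ma}). The passage from the mean to individual orbits in Lemma \ref{transfer}-(i) is modelled on an argument of A.~Venkatesh (\cite{Ve}). For $q=1$, Theorems \ref{main}-(ii) and \ref{nonper}-(i) are only translations of \cite{DS,St04,St13} to the section $\CCC$.

The mixing theorems of \cite{CQ,ABB} give no rate, and they do not pass to $\PPP_h$, since mixing properties depend on the choice of the section. In those papers the difference is an integrable count of primitive vectors in a thin strip. Here it is twice the number of almost tangent sides of the Farey tessellation. It has infinite mean, its pair correlation is an additive divisor problem, and its parity leaves out the frequency $1/2$. The rate comes from Proposition \ref{contract}, in which the gain is relative to the size of the average at the previous scale, and can therefore be iterated.

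\appendix

\section{Proof of Lemma \ref{clock}}\label{app-clock}

Let $Y=\hgt(\Lambda d_H)$, so that the remainder to be proved is $O(HY)$. Call an edge \emph{exceptional} if its half circle meets the left, right or upper side of the rectangle $[0,H]\times[1,H]$. A hyperbolic disc of radius $1$ about $z$ meets $O(\hgt\Lambda(z))$ half circles, as one sees in the standard fundamental domain. Since $\log\hgt\Lambda(z)$ is $1$-Lipschitz, $\hgt\Lambda(s+i\lambda)\ll YH/\lambda$ in the rectangle. Covering the three sides by discs at the heights $\lambda=2^{-j}H\ge1$, we find that there are $O(HY)$ exceptional edges. If an edge is not exceptional and has a return in $(0,H]$, then all its returns are in $(0,H)$.

Assign the returns of each edge with $\kappa\le1$ to its vector with smaller first coordinate, choosing $v_1$ in case of equality. Let $v$ be a primitive vector with first coordinate $x>0$. The first coordinates $x'$ of the vectors completing $v$ to a basis form two arithmetic progressions of difference $x$, and we have to count those with $x\le x'\le1/(2x)$. So $v$ receives $2/x^2+O(1)$ returns if $x\le1$, and none otherwise. Let $\Sigma(I)$ be the number of returns assigned to vectors with slope in $I$. As each slope is within distance $1$ of a return time of its edge,
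\[
\Sigma\big((1,H-1)\big)-O(HY)\le N(\Lambda,H)\le\Sigma\big([-1,H+1]\big)+O(HY).
\]

Let $I$ be either interval, and let $\Pi(\xi)$ count the primitive vectors with $0<x\le\xi$ and slope in $I$. This region is a triangle of area $|I|\xi^2/2$, and $d_H$ maps it into the open disc of radius $3\xi\sqrt H$ about the origin. The shortest vector of $\Lambda d_H$ has length $Y^{-1/2}$. Put $\xi_0=1/(3\sqrt{HY})$. The triangle contains no lattice point if $\xi\le\xi_0$, and it contains $|I|\xi^2/2+O(\xi/\xi_0)$ lattice points if $\xi\ge\xi_0$, by the usual estimate for convex sets in a reduced basis. By M\"obius inversion, and since $H\xi_0^2\ll1$,
\[
\Pi(\xi)=\frac3{\pi^2}|I|\xi^2+O\left(\frac\xi{\xi_0}\log\frac{2\xi}{\xi_0}\right)\qquad(\xi\ge\xi_0).
\]
Partial summation now gives
\[
\Sigma(I)=4\int_{\xi_0}^1\frac{\Pi(\xi)}{\xi^3}\,d\xi+O(\Pi(1))=\frac{12}{\pi^2}|I|\log\frac1{\xi_0}+O(\xi_0^{-2})=\frac6{\pi^2}H\log H+O(HY),
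\]
and the lemma is proved.

\section{Proof of Lemma \ref{moments}}\label{app-pairs}

The mean is given by \eqref{unfold}. If $M(s)\ne M^Z(s)$, then $\Lambda$ has a vector with $0<x\le Z^{-1/2}$ and slope in $[-2,s+2]$. This triangle has area $O(s/Z)$, so the second assertion follows from Siegel's mean value formula.

It remains to count the ordered pairs of distinct edges $(\gamma,\kappa,\sigma)$, $(\gamma',\kappa',\sigma')$ which contribute to $M^Z(s)$. The second basis is obtained from the first by left multiplication by a matrix $\Gamma=\left(\begin{smallmatrix}p_1&q_1\\p_2&q_2\end{smallmatrix}\right)\ne\pm I$ in $SL(2,\Z)$. At most one of $\pm\Gamma$ produces an edge, so we apply \eqref{unfold} to the first edge and sum over $\Gamma$ up to sign. Put $\alpha=p_1p_2$, $\beta=q_1q_2$ and $\tau=p_1q_2+p_2q_1$, so that $\tau^2-4\alpha\beta=1$. From $\kappa=2x_1x_2$ and $\kappa\sigma=x_1y_2+x_2y_1$ we compute
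\begin{equation}\label{pair}
u:=\frac{\kappa'}{\kappa}=\alpha\gamma+\frac\beta\gamma+\tau,\qquad
\kappa'(\sigma-\sigma')=\alpha\gamma-\frac\beta\gamma=\gamma\frac{du}{d\gamma},\qquad
\left(\gamma\frac{du}{d\gamma}\right)^2=u^2-2\tau u+1.
\end{equation}
For our pairs $|u-1|\le2t\le1/5$.

Suppose first that $\alpha\beta=0$. If $\alpha=\beta=0$ then $\Gamma=\pm I$ or $u=-1$, and both are excluded. Otherwise $u=\pm1+j\gamma^{\pm1}$ with $j\in\Z\setminus\{0\}$, and there are $O(1)$ matrices for each $j$. By the symmetry $\gamma\mapsto1/\gamma$ it is enough to consider $u=\pm1+j\gamma$. With the plus sign, each $\gamma\ge1/Z$ admits at most $4t/\gamma$ values of $j$. With the minus sign $1\le j\le3Z$, and each $j$ confines $\gamma$ to a set of $d\gamma/\gamma$-measure $O(t)$. In both cases the sum over $j$ and the integral in $\gamma$ give $O(tZ)$. Integrating in $\kappa$ and $\sigma$, these pairs contribute $O(st^2Z)$.

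Suppose now that $\alpha\beta\ne0$. Then $\alpha\beta>0$ and $|\tau|\ge3$. The last identity in \eqref{pair} forces $\tau\le-3$, and then the first one forces $\alpha,\beta>0$. Hence
\[
\Gamma=\pm\begin{pmatrix}p&-q\\m&-n\end{pmatrix},\qquad p,q,m,n\ge1,\qquad k:=qm=pn+1,\qquad\tau=1-2k.
\]
Here $u^2-2\tau u+1=(u-1)^2+4ku$, so $|\gamma\,du/d\gamma|\ge2\sqrt{ku}$ and $|\sigma-\sigma'|\ge2\sqrt k$. For fixed $\kappa$ the variable $u$ lies in an interval of length $t/\kappa$, and it takes each value for at most two values of $\gamma$. The contribution of $\Gamma$ is therefore at most
\begin{equation}\label{one-matrix}
(1+O(t))\,c_0t^2\,\Psi(k),\qquad\text{where }\ \Psi(k)=\frac{\max\{s-2\sqrt k,\,0\}}{\sqrt k}.
\end{equation}

Moreover $pm\gamma+qn/\gamma\le2k+1\le5pn$, so $q/p$ is within a factor $5$ of $\gamma$. The same argument for $\Gamma^{-1}$ shows that $q/n$ is within a factor $5$ of $\gamma'$. As $1/2\le pn/(qm)<1$, a matrix can contribute only if
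\[
q/p,\ q/n,\ n/m,\ p/m\in[1/Z',Z'],\qquad Z':=10Z.
\]
Let $\mathcal N(x)$ be the number of quadruples of positive integers with $qm=pn+1\le x$ satisfying these conditions. This is a restricted form of Ingham's additive divisor sum (\cite{In}), and we bound it directly.

The involution $(p,q,m,n)\mapsto(n,m,q,p)$ preserves the conditions, and $q\le p$ implies $m>n$. So at least half of the quadruples have $q>p$. The integers $p,m$ are coprime and determine $q$ modulo $p$. Thus for each $j\ge1$ they admit at most one quadruple with $jp<q\le(j+1)p$, and this requires $j\le Z'$ and $pm\le x/j$. Hence $\mathcal N(x)\le2\sum_{j\le Z'}P(x/j)$, where $P(y)$ counts the coprime pairs with $pm\le y$ and $p/m\in[1/Z',Z']$.

For $\xi\ge1$ the interval $[m,\xi m]$ contains at most $\xi\varphi(m)$ integers coprime to $m$. Using the symmetry between $p$ and $m$, and the classical estimate $\sum_{m\le\xi}\varphi(m)/m^2=\frac6{\pi^2}\log\xi+O(1)$, we get
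\[
P(y)\le2\sum_{m\le\sqrt y}\varphi(m)\min\left\{Z',\frac y{m^2}\right\}\le\frac6{\pi^2}\,y\log Z'+O(y).
\]
Since $12/\pi^2=8c_0$, it follows that for all $x>0$
\[
\mathcal N(x)\le8c_0\,x\,(\log Z)^2\left(1+O(1/\log Z)\right).
\]
Finally, $\Psi$ is non-increasing and $\int_0^\infty\Psi(x)\,dx=s^2/2$. By partial summation the sum of \eqref{one-matrix} over all contributing matrices is at most
\[
c_0t^2\cdot8c_0(\log Z)^2\cdot\frac{s^2}2\left(1+O\Big(t+\frac1{\log Z}\Big)\right)=\bar M^2\left(1+O\Big(t+\frac1{\log Z}\Big)\right),
\]
and the lemma is proved.

\end{document}
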